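\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title{Asymptotic directions of the Torelli map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A tangent direction to $\M_g$ is asymptotic if the second fundamental form of the Torelli map vanishes on it. We show that almost every Riemann surface of genus $g\ge4$ has no asymptotic direction if and only if $g\ge 10$, and we find the dimension of the set of asymptotic directions in the lower genera. For large $g$, we also determine which subvarieties of dimension at least $2g-1$ consist of surfaces with an asymptotic direction: they are the subvarieties of the trigonal locus.
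\end{abstract}

\section{Introduction}

Let $g\ge4$, and let $\M_g^\circ$ be the moduli space of non-hyperelliptic Riemann surfaces of genus $g$. The Torelli map immerses $\M_g^\circ$ in the moduli space $\mathcal A_g$ of principally polarized abelian varieties, which carries the locally symmetric Siegel metric. The second fundamental form $\II$ of this immersion measures how the locus of Jacobians bends. A tangent direction $[\xi]$ is \emph{asymptotic} if $\II(\xi,\xi)=0$. Thus the asymptotic directions at a surface $X$ are the common zeros in $\PP^{3g-4}$ of
\[
N=\dim\mathcal A_g-\dim\M_g=\frac{(g-2)(g-3)}2
\]
quadrics. The problem of determining this base locus is posed by Colombo, Frediani and Pirola \cite{CFP}. For $g\le9$ there are too few quadrics for it to be empty. For large $g$ the same count suggests that it should be empty, but they found special surfaces with asymptotic directions in every genus. We settle the case of a general surface.

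\begin{thm}\label{thm:main}
For all $X$ outside a nowhere dense real-analytic subset of $\M_g^\circ$, the following holds.
\begin{enumerate}
\item If $g\ge10$, then $X$ has no asymptotic direction.
\item If $g=4,5,6,7,8,9$, then the asymptotic directions at $X$ form a complete intersection of $N$ quadrics, of dimension $7,8,8,7,5,2$ respectively.
\end{enumerate}
\end{thm}

The exceptional set is only asserted to be real-analytic, because $\II$ does not vary holomorphically with $X$.

Our proof is based on an idea of Dozier and Sapir \cite{DS}. To show that a coarsely dense subset of $\M_g$ satisfies no analytic equation, they approach a maximally degenerate stable surface with plumbing parameters of such different sizes that one term of the equation outweighs the rest. We apply this to \emph{pairs} of surfaces. The holomorphic and antiholomorphic variables in $\II$ can be pinched independently. When the antiholomorphic ones are pinched far faster, the dominant terms of the $N$ quadrics are diagonal, and can be read off from a trivalent graph.

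\paragraph{Geodesics and curvature.}
The form $\II$ was computed by Colombo, Pirola and Tortora \cite{CPT}. Much of the later interest in it comes from the Coleman--Oort conjecture, and it was used in \cite{CFG,FP,GPT} to bound the dimension of totally geodesic germs in the locus of Jacobians. The closest work to ours is \cite{CFP}. It treats directions of small \emph{rank}, meaning the rank of the cup product $\xi:H^0(K)\to H^1(\mathcal O)$. There it is shown that a direction of rank less than the Clifford index is never asymptotic, and ranks one and two are analyzed in detail. Since the Clifford index is less than $g/2$, while most directions have rank $g$, this leaves most directions undecided. Theorem \ref{thm:main} covers all ranks.

\begin{cor}
Let $g\ge10$. At almost every $X\in\M_g^\circ$, the holomorphic sectional curvature of the induced Siegel metric is strictly smaller than that of $\mathcal A_g$ in every direction. No geodesic arc of $\mathcal A_g$ through the Jacobian of $X$ consists of Jacobians.
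\end{cor}

\begin{proof}
By the Gauss equation, the two curvatures in a unit direction $\xi$ differ by a positive multiple of $|\II(\xi,\xi)|^2$. The tangent to a geodesic arc as in the statement would be asymptotic.
\end{proof}

\paragraph{Subvarieties.}
In large genus, every trigonal surface and every bielliptic surface has an asymptotic direction \cite{CFP}. These families have dimensions $2g+1$ and $2g-2$. Our second result says that only the trigonal examples occur in families of dimension greater than $2g-2$.

\begin{thm}\label{thm:sub}
Let $g\ge500$, and let $V\subset\M_g^\circ$ be an irreducible algebraic subvariety of dimension at least $2g-1$. If $V$ is not contained in the trigonal locus, then almost every surface in $V$ has no asymptotic direction.
\end{thm}

Here we consider all directions in $\M_g$, whether or not they are tangent to $V$. The bielliptic locus shows that $2g-1$ cannot be lowered. We have not tried to optimize the number $500$. The proof is in Section \ref{sec:sub}.

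\section{Periods and plumbing coordinates}

Let $\T^\circ$ be the non-hyperelliptic part of Teichm\"uller space. It is connected, and it is exactly the set where the period matrix $\tau$ is an immersion. The normalized differentials identify each space $H^0(X,K)$ with a fixed vector space $A$. We view $\tau$ as an element of $\Sym^2A^*$, that is, as a symmetric map $A\to A^*$. A tangent vector $\xi$ at $X$ is a functional on $H^0(2K)$. Up to a constant, $d\tau(\xi)$ is the bilinear form $\xi(\omega\omega')$, and by the rank and kernel of $\xi$ we mean those of this form. The image $T_X$ of $d\tau$ is the annihilator of
\[
I_2=\ker\big(\Sym^2H^0(K)\to H^0(2K)\big).
\]

For a symmetric map $S:A^*\to A$, define
\begin{equation}\label{eq:II}
\II_S(\xi)=D^2\tau(\xi,\xi)+d\tau(\xi)\,S\,d\tau(\xi)\quad\in\ \Sym^2A^*/T_X .
\end{equation}
The second derivative may be taken in any holomorphic coordinates. Let $B(X,S)$ be the cone of zeros of $\II_S$. For two points $X,Y\in\T^\circ$, set
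\[
S(X,Y)=-2\big(\tau(X)-\overline{\tau(Y)}\big)^{-1}.
\]
The inverse exists since the matrix has positive definite imaginary part. The Christoffel term of the Siegel metric on a tangent vector $P$ is $iP(\operatorname{Im}\tau)^{-1}P$. Hence $\II(\xi,\xi)=\II_{S(X,X)}(\xi)$, and the asymptotic directions at $X$ are the lines in $B(X,S(X,X))$.

The standard complexification of real-analytic equations lets us leave the diagonal.

\begin{lemma}\label{lem:pair}
Let $U$ be a connected complex manifold with a holomorphic map to $\T^\circ$, and let $d\ge0$. Suppose that $\dim B(X,S(X,Y))\le d$ for one pair $X,Y\in U$. Then $\dim B(X,S(X,X))\le d$ for all $X$ outside a nowhere dense real-analytic subset of $U$.
\end{lemma}

\begin{proof}
Let $\overline U$ be $U$ with the conjugate complex structure. The projectivized cones $B(X,S(X,Y))$ are the fibers of an analytic subset of a holomorphic $\PP^{3g-4}$-bundle over $U\times\overline U$. By semicontinuity of fiber dimension and Remmert's proper mapping theorem, the pairs with $\dim B>d$ form an analytic subset of $U\times\overline U$. By assumption this subset is proper. A holomorphic function that vanishes on an open piece of the diagonal vanishes near that piece. So the subset meets the diagonal in a real-analytic set with empty interior.
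\end{proof}

\paragraph{Maximally degenerate points.}
Let $\Gamma$ be a connected simple trivalent graph of genus $g$, with oriented edges. It is the dual graph of a stable surface made of $2g-2$ spheres. Near this surface we use a symplectic basis whose $a$-cycles span the classes of the pinched curves. Integrating over the pinched curves then identifies $A$ with the space $H_1(\Gamma,\C)$ of flows on $\Gamma$. For an edge $e$, let $\ell_e\in A^*$ be the value of a flow on $e$.

Choose an edge $e'\ne e$ at one end of $e$ and an edge $e''\neq e$ at the other end, and put
\[
q_e=\ell_{e'}\ell_{e''}\in\Sym^2A^*.
\]
Fix a large number $\rho$. On the sphere shared by $e$ and $e'$, take a global coordinate $\zeta$ that puts $e$, $e'$ and the third node at $0$, $\pm\rho$ and $\infty$. We pick the sign so that the differential with residues given by a flow is $(\pm\ell_e/\zeta+\ell_{e'}/\rho+O(\zeta))\,d\zeta$. Take $\zeta'$ in the same way at the other end of $e$. The gluings $\zeta\zeta'=t_e$ define plumbing coordinates $\mathbf t=(t_e)$, and the functions $\log t_e$ are local coordinates on Teichm\"uller space.

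\begin{prop}[\cite{HN}]\label{prop:period}
In these coordinates
\[
2\pi i\,\tau=\sum_e(\log t_e)\,\ell_e^2+\Psi(\mathbf t),\qquad
\Psi(\mathbf t)=\Psi(0)+\kappa\sum_e t_eq_e+O(|\mathbf t|^2),
\]
where $\Psi$ is holomorphic near the origin and $\kappa\ne0$ is a constant.
\end{prop}

This is the usual first order expansion of the period matrix. The coefficient of $t_e$ is a universal nonzero multiple of the symmetric product of the constant Laurent coefficients on the two sides of the node. For one node the expansion goes back to Fay \cite{Fay} and Yamada \cite{Yamada}. Hu and Norton \cite{HN} give it for an arbitrary stable surface.

We will use the two subspaces
\[
T=\operatorname{span}\{\ell_e^2\}\ \subset\ R=\operatorname{span}\{\ell_e^2,\,q_e\}\ \subset\ \Sym^2A^*.
\]

\begin{rmk}\label{rmk:near}
The forms of the five edges that meet $e$ (including $e$) are, up to sign, $\ell_e$, $\ell_{e'}$, $\ell_{e''}$, $\ell_e\pm\ell_{e'}$ and $\ell_e\pm\ell_{e''}$. Their squares, together with $q_e$, span all quadratic forms in $\ell_e,\ell_{e'},\ell_{e''}$. So $R$ contains $\ell_a\ell_b$ whenever the edges $a$ and $b$ meet a common edge.
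\end{rmk}

\section{Proof of main theorem}

\subsection{Idea of proof}
There are three steps.
\begin{enumerate}
\item By Lemma \ref{lem:pair}, we need only one good pair $(X,Y)$. This freedom matters. If $Y=X$ is nearly degenerate, the second term in (\ref{eq:II}) has size about $1/\log(1/|\mathbf t|)$, and it hides the first, which has size $|\mathbf t|$.

\item We pinch $X$ at a polynomial rate and $Y$ at an exponential rate, which reverses this comparison. The dominant part of the equation $\II_S(\xi)=0$ becomes $\sum_e\xi_e^2q_e\in T$. By using two different exponential rates for $Y$, we can also prescribe the next term.

\item For each $g\ge10$ we find a graph whose $6g-6$ quadrics $\ell_e^2,q_e$ are linearly independent. The dominant equations then say that $\xi_e^2=0$ for all $e$. The next term is needed only for $g=7$ and $g=9$.
\end{enumerate}
Surfaces built from trivalent graphs were used for a different quadratic problem, the surjectivity of the Wahl map, by Ciliberto, Harris and Miranda \cite{CHM}.

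\subsection{Proof}

Put $d_g=\max(0,3g-3-N)$. We regard an oriented embedded cycle $Z\subset\Gamma$ as an element of $A$, and write $|Z|$ for its number of edges.

\begin{lemma}\label{lem:graph}
For each $g\ge4$ we can choose $\Gamma$, the quadrics $q_e$, and an embedded cycle $Z$ so that the $\ell_e^2$ are linearly independent, and the solutions $\xi\in\C^{3g-3}$ of
\begin{equation}\label{eq:limit}
\sum_e\xi_e^2q_e\in T,\qquad \Big(\sum_e\xi_e\ell_e(Z)\,\ell_e\Big)^2\in R
\end{equation}
form a cone of dimension $d_g$.
\end{lemma}

\begin{proof}
Let $L$ be the space of vectors $(a_e)$ with $\sum a_eq_e\in T$. The first condition in (\ref{eq:limit}) says that $(\xi_e^2)\in L$, and squaring coordinates is a finite surjective map. Provided the $\ell_e^2$ are independent, $\dim L=6g-6-\dim R$. So we are done, with any $Z$, if either $\dim R=6g-6$ or $R=\Sym^2A^*$.

For $g=4,5$ we take $K_{3,3}$ and the graph of the cube. Each edge is the only common edge of two $4$-cycles, and evaluating on this pair of cycles shows that the $\ell_e^2$ are independent. Suppose a functional $Q$ kills $R$, and fix an edge $a$. The function $b\mapsto Q(\ell_a\ell_b)$ is a flow. By Remark \ref{rmk:near}, its support avoids the endpoints of $a$ and their four neighbors. At most two vertices remain, so the flow is zero. Hence $Q=0$ and $R=\Sym^2A^*$.

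For $g\ge6$ put $n=g-1$. We take the generalized Petersen graph with vertices $u_j,v_j$, $j\in\Z/n$, and edges
\[
u_j\to u_{j+1},\qquad u_j\to v_j,\qquad v_{j-1}\to v_{j+1}.
\]
We call these outer edges, spokes and inner edges, and denote their forms by $o_j$, $s_j$ and $x_j$. The vertex relations say that $s_j=x_{j+1}-x_{j-1}$, and that $o_j+x_j+x_{j+1}$ does not depend on $j$. Call this last form $2\phi$, and put $y_j=x_j-\phi$. Then $\phi$ and the $y_j$ form a basis of $A^*$, and
\[
x_j=y_j+\phi,\qquad o_j=-y_j-y_{j+1},\qquad s_j=y_{j+1}-y_{j-1}.
\]
Among the squares of these forms, $y_jy_{j+1}$ occurs only in $o_j^2$, and $y_{j-1}y_{j+1}$ only in $s_j^2$, and $\phi y_j$ only in $x_j^2$. So the squares are independent.

As $q_e$ we take $o_{j-1}o_{j+1}$, $o_jx_{j+1}$ and $x_{j-2}x_{j+2}$ for the $j$th outer edge, spoke and inner edge. Set $E_{j,k}=y_jy_{j+k}+(-1)^k\phi^2$. Expanding gives
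\begin{align*}
x_j^2&=E_{j,0}+2\phi y_j,\\
(o_j+x_{j+1})^2&=E_{j,0}-2\phi y_j,\\
o_j^2&=2E_{j,1}+E_{j,0}+E_{j+1,0},\\
s_j^2&=-2E_{j-1,2}+E_{j-1,0}+E_{j+1,0},\\
o_{j-1}o_{j+1}&=E_{j-1,3}+E_{j-1,2}+E_{j,2}+E_{j,1},\\
x_{j-2}x_{j+2}&=E_{j-2,4}+\phi y_{j-2}+\phi y_{j+2}.
\end{align*}
The left sides span $R$. Reading the lines in order, we get
\begin{equation}\label{eq:R}
R=\operatorname{span}\{\phi y_j,\ E_{j,k}\ :\ j\in\Z/n,\ 0\le k\le4\}.
\end{equation}

If $n\ge9$, the monomials $y_jy_{j+k}$ with $0\le k\le4$ are distinct. So $\dim R=6n=6g-6$, which handles every $g\ge10$.

If $n\le8$, these monomials include every $y_iy_j$, so $R+\C\phi^2=\Sym^2A^*$. For $n=5,7$ we have $E_{j,4}-E_{j+4,n-4}=2\phi^2$, and hence $R=\Sym^2A^*$.

This leaves $n=6,8$. The inner edges of even and of odd index then form two cycles $Z_0$ and $Z_1$. On $Z_i$ we have $\phi=\frac12$ and $y_j=\frac12(-1)^{i+j}$. All the quadrics in (\ref{eq:R}), viewed as bilinear forms, vanish on the pair $(Z_0,Z_1)$. So $R$ is the hyperplane of forms vanishing on this pair, and $\dim L=d_g+1$. Let $Z$ be the cycle through
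\[
u_{-1},\,v_{-1},\,v_1,\,u_1,\,u_2,\,v_2,\,v_0,\,u_0 .
\]
Its only inner edges are those of index $0$ and $1$, which we call $e_0$ and $e_1$. The second condition in (\ref{eq:limit}) therefore reads $\xi_{e_0}\xi_{e_1}=0$. It remains to see that for an inner edge $e$, the coordinate $a_e$ is not identically zero on $L$. For $n=8$ this holds because the inner edges of index $j$ and $j+4$ have the same quadric $q_e$. For $n=6$ it holds because
\[
2x_{j-2}x_{j+2}=x_{j+2}^2+x_{j+4}^2-s_{j+3}^2\in T.
\]
Thus (\ref{eq:limit}) says that $(\xi_e^2)$ lies in a union of two hyperplanes of $L$, which has dimension $d_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Gamma$ and $Z$ from Lemma \ref{lem:graph}. For large $m$, let $X_m$ have plumbing parameters $t_e=m^{-2}$, and let $Y_m$ have plumbing parameters
\[
t'_e=\exp(-m^3)\quad\text{for }e\subset Z,\qquad t'_e=\exp(-m^4)\quad\text{for }e\not\subset Z.
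\]
We lift both to Teichm\"uller space using real logarithms. Write $\Pi=2\pi i\tau$, and write tangent vectors at $X_m$ as $\xi=\sum\xi_e\,\partial/\partial(\log t_e)$. By Proposition \ref{prop:period}, uniformly for $|\xi|\le1$,
\begin{equation}\label{eq:derivs}
\begin{aligned}
d\Pi(\xi)&=\sum_e\xi_e\ell_e^2+O(m^{-2}),\\
D^2\Pi(\xi,\xi)&=\kappa m^{-2}\sum_e\xi_e^2q_e+O(m^{-4}).
\end{aligned}
\end{equation}
Since the $\ell_e^2$ are independent, $d\tau$ is injective at $X_m$ for large $m$, so $X_m\in\T^\circ$. The same argument applies to $Y_m$.

With $S=S(X_m,Y_m)$, the class $2\pi i\,\II_S(\xi)$ is represented by
\[
F_m(\xi)=D^2\Pi(\xi,\xi)+2\,d\Pi(\xi)M_m^{-1}d\Pi(\xi),
\]
where
\[
M_m=-\Pi(X_m)-\overline{\Pi(Y_m)}=m^4\sum_{e\not\subset Z}\ell_e^2+m^3\sum_{e\subset Z}\ell_e^2+O(\log m).
\]
The first sum is positive semidefinite on real flows, with kernel spanned by $Z$. In a real basis of $A$ that starts with $Z$, we thus have
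\[
m^{-3}M_m=\begin{pmatrix}|Z|+o(1)&O(1)\\O(1)&mP+O(1)\end{pmatrix}
\]
with $P$ positive definite. It follows that $m^3M_m^{-1}\to (Z\otimes Z)/|Z|$. Combining this with (\ref{eq:derivs}),
\begin{equation}\label{eq:F}
F_m(\xi)=\frac{\kappa}{m^2}\sum_e\xi_e^2q_e+\frac{2}{|Z|m^3}\Big(\sum_e\xi_e\ell_e(Z)\,\ell_e\Big)^2+o(m^{-3}).
\end{equation}

Now choose complements with $R=T\oplus N_1$ and $\Sym^2A^*=R\oplus N_2$, and let $p_1,p_2$ be the projections to $N_1,N_2$. By (\ref{eq:derivs}), for large $m$ we also have $\Sym^2A^*=T_{X_m}\oplus N_1\oplus N_2$, with projections $p_{i,m}=p_i+O(m^{-2})$. The cone $B(X_m,S(X_m,Y_m))$ is cut out by
\[
m^2p_{1,m}F_m(\xi)=0,\qquad m^3p_{2,m}F_m(\xi)=0 .
\]
We have $(p_{i,m}-p_i)F_m=O(m^{-4})$ and $p_2(q_e)=0$. So by (\ref{eq:F}), the coefficients of these quadratic equations converge to those of the system (\ref{eq:limit}), up to nonzero constants.

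By Lemma \ref{lem:graph}, there is a linear subspace of codimension $d_g$ on which (\ref{eq:limit}) has no nonzero solution. The unit sphere of this subspace is compact, so the same is true of all nearby systems. Hence $\dim B(X_m,S(X_m,Y_m))\le d_g$ for large $m$.

By Lemma \ref{lem:pair}, $\dim B(X,S(X,X))\le d_g$ outside a nowhere dense real-analytic subset of $\T^\circ$. The condition does not depend on the marking, so it descends to $\M_g^\circ$. The reverse inequality holds everywhere, because there are $N$ equations. Finally $d_g=0$ for $g\ge10$, while $d_g-1=7,8,8,7,5,2$ for $g=4,\dots,9$.
\end{proof}

\section{Proof for subvarieties}\label{sec:sub}

A subvariety need not approach the boundary points used above. We again use a second surface $Y$ to vary $S$, but now we move $Y$ by monodromy. Throughout this section $g\ge500$. Call $X$ \emph{admissible} if every linear series of positive dimension on $X$ either maps $X$ birationally onto its image and has degree greater than $140$, or factors through a map $X\to\PP^1$ of degree at least $4$.

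\begin{lemma}\label{lem:monodromy}
If $V\subset\M_g^\circ$ is irreducible of dimension at least $2g-1$, then its monodromy group is Zariski dense in $\operatorname{Sp}_{2g}(\C)$.
\end{lemma}

\begin{lemma}\label{lem:generic}
If $X$ is admissible, then $B(X,S)=\{0\}$ for all $S$ in a nonempty Zariski open subset of $\Sym^2A$.
\end{lemma}

We deduce the theorem from these lemmas first, and prove them afterwards.

\begin{proof}[Proof of Theorem \ref{thm:sub} given Lemmas \ref{lem:monodromy} and \ref{lem:generic}]
By Riemann--Hurwitz, the covers of degree $k\ge2$ of surfaces of genus $h\ge1$ depend on at most $2g-2-(2k-3)(h-1)\le2g-2$ moduli. The integral plane curves of degree $d$ and geometric genus $g$ form a family of dimension $3d+g-1$ \cite{HM}, which is less than $2g-1$ when $d\le140$. Since $V$ is not contained in the trigonal locus, a general point of $V$ is therefore admissible.

Let $U$ be a component of the preimage in $\T^\circ$ of a Zariski open subset of $V$, small enough that $U$ is smooth. Fix an admissible $X\in U$. The Zariski closure of $\tau(U)$ in the Lagrangian Grassmannian is invariant under monodromy, so by Lemma \ref{lem:monodromy} it is the whole Grassmannian. Hence the matrices $S(X,Y)$, $Y\in U$, are Zariski dense in $\Sym^2A$. By Lemma \ref{lem:generic}, some $Y$ has $B(X,S(X,Y))=\{0\}$. Now apply Lemma \ref{lem:pair}.
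\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:monodromy}]
Take a very general $X\in V$. Let $\mathfrak g$ be the complex Lie algebra of the Zariski closure of the monodromy, acting on $H=H^1(X,\C)$. Let $h$ act by $1$ on $H^{1,0}$ and by $-1$ on $H^{0,1}$. We use the following standard facts (see \cite{Andre} and \cite[Section 3]{Moonen}). The algebra $\mathfrak g$ is semisimple and is normalized by $h$. The derivative of the period map embeds the tangent space of $V$ in the subspace $\mathfrak g^-\subset\mathfrak g$ of maps that send $H^{1,0}$ to $H^{0,1}$ and kill $H^{0,1}$. In particular $\dim\mathfrak g^-\ge2g-1$.

Let $\mathfrak g_1$ be the sum of the simple ideals that do not commute with $h$. Suppose $\mathfrak g_1+\C h$ preserves a proper nonzero subspace $H'$. Replacing $H'$ by its conjugate if necessary, we may assume that $A_1=H'\cap H^{1,0}$ has dimension at least that of $H'\cap H^{0,1}$. Let $A_2\subset H^{1,0}$ be the annihilator of $H'\cap H^{0,1}$. Then $A_1$ and $A_2$ are nonzero, and their dimensions add up to at least $g$. By Hopf's lemma, their products span a subspace of $H^0(2K)$ of dimension at least $g-1$. Every tangent vector to $V$ kills this subspace. This is impossible, since $V$ has codimension at most $g-2$.

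So $\mathfrak g_1+\C h$ acts irreducibly. As $h$ has trace zero, Schur's lemma gives $h\in\mathfrak g_1$. As $h$ has only two eigenvalues, $\mathfrak g_1$ is simple. The irreducible representations of simple Lie algebras in which a semisimple element has exactly two eigenvalues are classified (see \cite[Section 1.3]{Deligne} and \cite{Serre}). Up to duality they are:
\begin{itemize}
\item standard representations of classical algebras;
\item $\Lambda^k\C^n$ for $\mathfrak{sl}_n$, where $2\le k\le n-2$ and $\dim\mathfrak g^-=n-1$;
\item spin or half-spin representations of $\mathfrak{so}_n$, where $\dim\mathfrak g^-=n-2$.
\end{itemize}
In the last two cases $2g\ge\binom n2$ and $2g\ge2^{(n-2)/2}$ respectively, which contradicts $\dim\mathfrak g^-\ge2g-1$. Since $\mathfrak g_1$ preserves a symplectic form, $\mathfrak g_1=\mathfrak{sp}_{2g}$.
\end{proof}

For Lemma \ref{lem:generic} we need three more facts. The first is Castelnuovo's inequality \cite[Chapter III]{ACGH}. If $W$ is a space of sections of a line bundle of degree at most $2g-2$ that maps $X$ birationally onto its image, then
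\begin{equation}\label{eq:cast}
\dim (W\cdot W)\ge3\dim W-3 .
\end{equation}

The second is the description of $\II$ by a kernel \cite{CPT,CFG}. There is a symmetric bidifferential $\eta$ on $X\times X$, holomorphic off the diagonal and equal to $dx\,dy/(x-y)^2$ plus a holomorphic term near it, such that
\begin{equation}\label{eq:kernel}
\langle Q,\II(\xi,\xi)\rangle=c\,(\xi\otimes\xi)(Q\eta)\qquad\text{for all }Q\in I_2,
\end{equation}
with $c\neq0$. Here $Q$ is viewed as a bidifferential vanishing doubly on the diagonal, so that $Q\eta\in H^0(2K)^{\otimes2}$. By (\ref{eq:II}), the same formula holds for $\II_S$ with a kernel $\eta_S$, obtained by adding to $\eta$ a fixed nonzero multiple of the holomorphic bidifferential $S-S(X,X)$.

The third says that a direction of small rank is supported on few points. The argument by extensions is a familiar one; compare \cite{GL,CFP}.

\begin{lemma}\label{lem:support}
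If $X$ is admissible and $\xi$ has rank $r\le40$, then $\xi$ vanishes on $H^0(2K-D)$ for some effective divisor $D$ of degree at most $2r$.
\end{lemma}

\begin{proof}
The class $\xi$ defines an extension $0\to\mathcal O\to\mathcal E\to K\to0$ with $h^0(\mathcal E)=g+1-r$. By Nagata's theorem \cite{Nagata}, $\mathcal E$ has a line subbundle of degree at least $(\deg\mathcal E-g)/2=(g-2)/2$. This subbundle maps nontrivially to $K$, so it is $K-D$ with $D$ effective. The extension splits when pulled back to $K-D$, which means that $\xi$ kills $H^0(2K-D)$. Also $h^0(D)+h^0(K-D)\ge g+1-r$.

Let $F$ be one of $D$, $K-D$ having degree $d\le g-1$, and put $n=h^0(F)-1$. By Riemann--Roch the last inequality becomes $d\le2n+r$. If $n\le0$, then $d\le r$. If $|F|$ were birational, (\ref{eq:cast}) and Clifford's theorem would give $3n\le h^0(2F)\le d+1$. Then $d\le3r+2\le140$, contrary to admissibility. In the remaining case $d\ge4n$, so $d\le2r$. Since $2r<(g-2)/2$, we must have $F=D$.
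\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
For each rank $r\ge1$, we show that the $S$ for which $B(X,S)$ contains a vector of rank $r$ lie in a proper subvariety.

\medskip\noindent\emph{Ranks $r\ge11$.}
Let $\xi$ have rank $r$ and kernel $W$. The Zariski tangent space at $\xi$ to the locus of rank $r$ is the annihilator of $W\cdot W\subset H^0(2K)$. If $r<(g-1)/2$, then $4(\dim W-1)>2g-2$, so $W$ is birational by admissibility. By (\ref{eq:cast}), the annihilator then has dimension at most $\delta=3r$. If $r\ge(g-1)/2$, we use the trivial bound $\delta=3g-3$. In both cases $2\delta\le r(r+1)/2$.

As $S$ varies, $d\tau(\xi)\,S\,d\tau(\xi)$ runs over all symmetric forms whose kernel contains $W$. This space has dimension $r(r+1)/2$. Its intersection with $T_X$ annihilates $W\cdot W$, so has dimension at most $\delta$. Thus the set of $S$ with $\II_S(\xi)=0$ is empty or has codimension at least $\delta$. The directions $[\xi]$ of rank $r$ form a variety of dimension less than $\delta$, so these sets do not sweep out a dense subset of $\Sym^2A$.

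\medskip\noindent\emph{Ranks $1\le r\le10$.}
Suppose $\II_S(\xi)=0$. We claim that some map $X\to\PP^1$ of degree $4$ has a fiber $2p+2q$ with $p\ne q$ and $\eta_S(p,q)=0$. (Tetragonal surfaces also play a special role in the rank two results of \cite{CFP}.) The claim suffices. Indeed, admissibility applied to the series spanned by $1,f_1,f_2$ shows that any two maps $f_1,f_2$ of degree $4$ differ by a M\"obius transformation. So there are finitely many such pairs $p,q$, and each confines $S$ to an affine hyperplane.

By Lemma \ref{lem:support} we can write $\xi(\psi)=\sum_p\Res_p(v_p\psi)$, where the $v_p$ are germs of vector fields with poles bounded by a divisor $D$ of degree at most $20$. We take $v_p=0$ wherever it has no pole. For germs of holomorphic differentials define
\[
b(\omega,\omega')=\sum_{p,q}\Res_{x=p}\Res_{y=q}\ (v_p\omega)(x)\,(v_q\omega')(y)\,\eta_S(x,y).
\]
This depends only on $\omega$ modulo $3D$ and on $\omega'$ modulo $D$. Let $\beta$ be the symmetric part of $b$. By (\ref{eq:kernel}), $\beta$ kills $I_2$, so on $H^0(K)$ we have $\beta(\omega,\omega')=\xi'(\omega\omega')$ for some tangent vector $\xi'$. The rank of $\xi'$ is at most $2\deg D\le40$. So $\xi'$ is also given by residues, along a divisor $D'$ of degree at most $80$. The divisor $E=3D+D'$ has degree at most $140$, and
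\[
\gamma(\omega,\omega')=\beta(\omega,\omega')-\xi'(\omega\omega')
\]
is a bilinear form on $H^0(K|_E)$ that vanishes on the image of $H^0(K)$.

By Serre duality, this image is the annihilator of $H^0(\mathcal O(E))$ under the residue pairing. By admissibility, $H^0(\mathcal O(E))\subset\C(f)$ for some $f:X\to\PP^1$ of degree at least $4$. (If $H^0(\mathcal O(E))=\C$, take any nonconstant $f$.) Fix a fiber of $f$ containing a pole of some $v_p$. A collection of germs along this fiber with trace zero, extended by zero elsewhere, annihilates $H^0(\mathcal O(E))$. So $\gamma$ vanishes on any two such collections.

Let $z$ be a coordinate on $\PP^1$ centered at the image of the fiber. At each point $p$ of the fiber choose a coordinate $x$ with $z=x^{e_p}$. For positive $\alpha\in e_p^{-1}\Z$, let $\omega_{p,\alpha}$ be $x^{\alpha e_p}dx/x$ at $p$ and zero at all other points. Its trace is $z^\alpha dz/z$ if $\alpha\in\Z$, and zero otherwise. When $v_p\ne0$, write
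\[
v_p=(a_px^{-n_p}+\text{higher terms})\,x\partial_x,\qquad a_p\ne0,\quad n_p\ge2.
\]
Let $w$ be the largest of the ratios $n_p/e_p$ in the fiber, and call $p$ \emph{dominant} if it attains this value.

From now on $\alpha'=2w-\alpha$. Expanding $(x-y)^{-2}=\sum_{l\ge1}l\,y^{l-1}x^{-l-1}$ gives
\[
b(\omega_{p,\alpha},\omega_{p,\alpha'})=a_p^2e_p\max(w-\alpha',0)
\]
if $p$ is dominant, and zero otherwise. The holomorphic part of $\eta_S$ does not contribute, since one of $\alpha,\alpha'$ is at least $w$. For the same reason there is no contribution from two distinct points. Hence $\gamma(\omega_{p,\alpha},\omega_{q,\alpha'})=0$ for $p\neq q$, and
\[
\varphi_p(\alpha):=\gamma(\omega_{p,\alpha},\omega_{p,\alpha'})=c_p|\alpha-w|-c'_p,
\]
where $c_p,c_p'$ do not depend on $\alpha$, and $c_p\ne0$ exactly when $p$ is dominant. In particular:
\begin{equation}\label{eq:onezero}
\text{if $p$ is dominant, then $\varphi_p(i/e_p)=0$ for at most one $i\in\{1,\dots,n_p\}$.}
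\end{equation}

We now test $\gamma$ on germs of trace zero, using $\omega_{p,\alpha}$ when $\alpha\notin\Z$ and differences $\omega_{p,\alpha}-\omega_{q,\alpha}$ when $\alpha\in\Z$. This gives three rules.
\begin{enumerate}
\item[(a)] If neither of $\alpha,\alpha'$ is an integer, then $\varphi_p(\alpha)=0$.
\item[(b)] If exactly one is an integer, and the fiber has at least two points, then $\varphi_p(\alpha)=0$.
\item[(c)] If both are integers, then $\varphi_p(\alpha)+\varphi_q(\alpha)=0$ for any two distinct points $p,q$ of the fiber.
\end{enumerate}
Let $p$ be dominant. If the fiber has at least three points, the rules force $\varphi_p\equiv0$, contradicting (\ref{eq:onezero}). If it has one point, then $e_p\ge4$. Rule (a) then applies to $\alpha=i/e_p$ for $i=1,2$ when $n_p=2$, and for at least two of $i=1,2,3$ when $n_p\ge3$. This again contradicts (\ref{eq:onezero}).

So the fiber has two points $p,q$. If $e_p\ge3$ or $2w\notin\Z$, then (a) and (b) give zeros at $i=1,2$. Hence $2w\in\Z$, and every dominant point has ramification index at most $2$. In particular $w\ge1$ and $e_q\ge2$, so (a) gives $\varphi_q(1/e_q)=0$. If $q$ were not dominant, $\varphi_q$ would be constant, hence zero, and the rules would give $\varphi_p\equiv0$. So both points are dominant, $e_p=e_q=2$, and $f$ has degree $4$. If $n_p\ge3$, then (a) gives zeros at $i=1,3$. Thus $n_p=n_q=2$. Finally, $\omega_{p,1/2}$ and $\omega_{q,1/2}$ have trace zero, so
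\[
0=\gamma(\omega_{p,1/2},\omega_{q,1/2})=a_pa_q\,\eta_S(p,q).
\]
This proves the claim.
\end{proof}

\end{document}
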